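\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theo}[Lemma]{Theorem}
\newtheorem{Cor}[Lemma]{Corollary}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Oo}{\mathrm{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ov}{\overline}

\title{A short proof of the theorem on the number of classes\\ of conjugate Hall subgroups in finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Revin--Vdovin theorem on the number of classes of $\pi$-Hall subgroups in the socle of a finite almost simple group. For classical groups, the descent through maximal subgroups of odd index is replaced by two elementary arguments: a reduction modulo $2$, and a look at the shortest vectors of an invariant lattice.
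\end{abstract}

\section{Introduction}

Fix a set $\pi$ of primes. A subgroup $H$ of a finite group $G$ is a \emph{$\pi$-Hall subgroup} if every prime divisor of $|H|$ lies in $\pi$ and no prime divisor of $|G:H|$ does. If $A\trianglelefteq G$, then $H\cap A$ is a $\pi$-Hall subgroup of $A$, and the subgroups obtained in this way are said to be \emph{$G$-induced}. We write $k_\pi(A)$ for the number of conjugacy classes of $\pi$-Hall subgroups of $A$, and $k_\pi^G(A)$ for the number of those classes that consist of $G$-induced subgroups. The following theorem is due to D.O.Revin and E.P.Vdovin \cite[Theorem~1.1]{RV}. It underlies, for example, their Frattini argument for Hall subgroups~\cite{RVFrattini}.

\begin{Theo}\label{main}
Suppose that $S$ is a finite nonabelian simple group and $S\le G\le\mathrm{Aut}(S)$. Then
\begin{itemize}
\item[{\rm(a)}] $k_\pi^G(S)\le1$ when $2\notin\pi$;
\item[{\rm(b)}] $k_\pi^G(S)\le2$ when $3\notin\pi$;
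\item[{\rm(c)}] $k_\pi^G(S)\in\{0,1,2,3,4,9\}$ when $2,3\in\pi$.
\end{itemize}
Thus $k_\pi^G(S)\le 9$, and $k_\pi^G(S)$ is a $\pi$-number whenever $G$ has a $\pi$-Hall subgroup.
\end{Theo}

Several cases were settled before \cite{RV}. Statement (a) is a theorem of F.Gross \cite{GrossConj}, and (b) follows from \cite{RV06}. Symmetric groups were treated by P.Hall \cite{Hall} and J.Thompson \cite{Thompson}, and alternating groups in \cite{RV06}. The sporadic groups and the groups of Lie type whose characteristic lies in $\pi$ were treated by Gross \cite{GrossHall} and Revin \cite{Rev99,Rev02}. We quote these results, as \cite{RV} does, and we also use the classification of finite simple groups.

The difficulty lies in the groups of Lie type in characteristic $p$ with $2,3\in\pi$ and $p\notin\pi$. This case takes up most of \cite{RV}, where all the Hall subgroups are determined, together with the conditions for their existence. The argument there descends through the maximal subgroups of odd index found by M.W.Liebeck and J.Saxl \cite{LS}, W.M.Kantor \cite{Kantor} and N.V.Maslova \cite{Maslova}. Small dimensions need separate treatment, with twenty-two cases for the orthogonal groups of dimension at most $6$. We know of no other proof.

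We prove this case without using any result of \cite{RV}. A $\pi$-Hall subgroup $H$ of a classical group has order prime to $p$, so its natural module lifts to characteristic zero. In the linear, unitary and symplectic cases we reduce the lift modulo $2$ and find that a certain involution lies in $O_2(H)$. In the orthogonal case the shortest vectors of an invariant lattice show that $H$ normalizes a finite reflection group. Either way we obtain an invariant decomposition into small subspaces, with no list of maximal subgroups. We then only bound the number of classes and never have to decide which candidates exist, so we do not recover the full list of Hall subgroups given in \cite{RV}. The theorem of Liebeck--Saxl and Kantor is needed only for exceptional groups, where adding up the bounds already obtained is enough.

The use of decompositions, of $3$-parts of indices and of the prime $7$, and the counting of classes orbit by orbit, are ideas taken from \cite{RV}. The quaternion subgroups in Section~\ref{sec:lin} come from M.Aschbacher's fundamental subgroups \cite{Asch}. Reduction modulo a prime and shortest vectors are standard tools for finite linear groups that go back to H.Minkowski. The closest result we know to Lemma~\ref{finite} is the classification of finite groups generated by reflections and rotations by C.Lange and M.A.Mikha\^{\i}lova \cite{LM}, which we do not need.

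\section{Notation and preliminary results}

From now on ``Hall'' means ``$\pi$-Hall'', and $k=k_\pi$. The $r$-part and the $\pi$-part of an integer $n$ are $n_r$ and $n_\pi$. Group structures are written as in \cite{ATLAS}. Recall that in a $\pi$-separable group Hall subgroups exist and are conjugate.

\begin{Lemma}\label{basic}
Let $A$ be a normal subgroup of a finite group $G$.
\begin{itemize}
\item[{\rm(a)}] If $H$ is a Hall subgroup of $G$, then $H\cap A$ and $HA/A$ are Hall subgroups of $A$ and $G/A$.
\item[{\rm(b)}] Hall subgroups $H,K$ of $G$ are conjugate if $HA=KA$ and $H\cap A$, $K\cap A$ are conjugate in $A$. Hence $k(G)\le k(A)k(G/A)$, and $k(G)$ is at most the product of the numbers $k(L)$ over the nonabelian composition factors $L$ of $G$.
\item[{\rm(c)}] Suppose that $G/A$ is abelian, with Hall subgroup $Y/A$. A Hall subgroup $B$ of $A$ is $G$-induced if and only if its $A$-class is $Y$-invariant.
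\end{itemize}
\end{Lemma}

\begin{proof}
Statement (a) follows by comparing orders. In (b) we may assume that $H\cap A=K\cap A=B$. Then $H$ and $K$ lie in $N_{HA}(B)$, which is $\pi$-separable because of the series $B\le N_A(B)\le N_{HA}(B)$. In (c), if $B=H\cap A$, then $Y=HA$ preserves the class of $B$. Conversely, if $Y$ preserves this class, then $Y=AN_Y(B)$, and a Hall subgroup of the $\pi$-separable group $N_Y(B)$ is a Hall subgroup of $G$ containing $B$.
\end{proof}

The next two lemmas record the earlier results mentioned in the introduction.

\begin{Lemma}[{\cite[Theorem~A4]{Hall}, \cite{Thompson}, \cite[Theorem~4.3, Corollary~4.4]{RV06}}]\label{sym}
We have $k(\Alt_m)\le1$ and $k(\Sym_m)\le 1$. If $2,3\in\pi$, then a proper Hall subgroup of $\Sym_m$ is $\Sym_{m-1}$ with $m\ge5$ prime, $\Sym_3\times\Sym_4$ with $m=7$, or $\Sym_4\wr\Sym_2$ with $m=8$. So it is transitive or has two orbits of different lengths.
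\end{Lemma}

\begin{Lemma}\label{known}
Let $S$ be a finite nonabelian simple group.
\begin{itemize}
\item[{\rm(a)}] If $2\notin\pi$, then $k(S)\le1$.
\item[{\rm(b)}] If $2\in\pi$ and $3\notin\pi$, then $k(S)\le2$.
\item[{\rm(c)}] If $2,3\in\pi$, and $S$ is sporadic, the Tits group, or of Lie type in characteristic $p\in\pi$, then $k(S)\le3$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) This is \cite[Theorem~B]{GrossConj}.

(b) By \cite[Lemma~5.1, Theorem~5.2]{RV06}, the Hall subgroups have Sylow towers, and they are conjugate unless $S={}^2G_2(q)$ and they are $\{2,7\}$-groups. Hall subgroups with Sylow towers for the same ordering of the primes are conjugate \cite[Theorem~A1]{Hall}, and two primes have two orderings.

(c) For sporadic groups and the Tits group, \cite[Theorem~4.1]{Rev02} shows that proper Hall subgroups occur only in $M_{11}$, $M_{22}$, $M_{23}$, $M_{24}$, $J_1$ and $J_4$, with at most two isomorphism types for each $\pi$. By \cite{ATLAS}, each type is a single class.

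For groups of Lie type, \cite[Theorems~1.2 and~3.3]{Rev99} shows that a proper Hall subgroup lies in a Borel subgroup, or is a parabolic subgroup of type $D^\pm_{n-1}$ in $D_n^\pm(q)$, or is the stabilizer in $\PSL_n(q)$ of a flag whose factors have, in some order, dimensions
\[
(1,n-1),\quad(2,2),\quad(2,3),\quad(1,2,2),\quad(3,4),\quad(4,4)\quad\text{or}\quad(5,6).
\]
For given $S$ these possibilities have different orders, so only one of them occurs. Borel subgroups are solvable and conjugate, and each of the other possibilities gives at most three classes.
\end{proof}

\begin{Lemma}\label{weyl}
If $W$ is a Weyl group of type $E_6$, $E_7$ or $E_8$, then $W'$ has no proper subgroup of index prime to $6$.
\end{Lemma}

\begin{proof}
The group $W'$ is $\mathrm{SU}_4(2)$, $\Sp_6(2)$ or $2.\Omega_8^+(2)$. Modulo the centre, a maximal subgroup of odd index is parabolic. The indices are $27,45$; $63,135,315$; and $135,1575$, all divisible by~$3$.
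\end{proof}

In Sections \ref{sec:dec}--\ref{sec:exc} we assume that $2,3\in\pi$ and that $q$ is a power of a prime $p\notin\pi$. We identify the signs $\pm$ with $\pm1$, and define signs $\varepsilon,\delta$ and a number $t\ge 3$ by
\[
q\equiv\varepsilon\pmod4,\qquad q\equiv\delta\pmod3,\qquad t=(q^2-1)_3.
\]

\section{Decompositions of the natural module}\label{sec:dec}

Let $V$ be a linear space with the zero form, or a nondegenerate unitary, symplectic or orthogonal space, of dimension $n$. Its isometry group $I=I(V)$ is $\GL_n^+(q)=\GL_n(q)$, $\GL_n^-(q)=\mathrm{GU}_n(q)$, $\Sp_n(q)$ or $\Oo(V)$. Let $\Omega=\Omega(V)$ consist of the elements of determinant $1$ and, in the orthogonal case, of trivial spinor norm; see \cite[Chapter~2]{KL}. Factoring out a central subgroup does not change $k$, so we may work in $\Omega$. Put $d(x)=\dim[V,x]$ for $x\in I$.

A \emph{decomposition} of $V$ is a set $\D$ of pairwise orthogonal nonzero subspaces, called \emph{blocks}, whose direct sum is $V$. Its \emph{type} is the multiset of isometry types of the blocks. Its stabilizer $M$ in $I$ is a direct product of groups $I(U)\wr\Sym_j$, one for each isometry type $U$ of block. We have $I=I(U)\Omega$ for every block $U$, except for lines in an orthogonal space. If $H\le M$, then $H_U$ denotes the group induced on a block $U$ by its stabilizer in $H$. A group is \emph{primitive} if it preserves no decomposition other than $\{V\}$.

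For linear, unitary and orthogonal spaces the order formulas give
\begin{equation}\label{order}
|I(V)|_3=t^r(r!)_3 .
\end{equation}
Here $r=r(V)$ equals $n$ for $\GL_n^\delta(q)$ and $[n/2]$ for $\GL_n^{-\delta}(q)$. In the orthogonal case it is the largest number of pairwise orthogonal planes of sign $\delta$ in $V$. Then $r\ge(n-2)/2$, because an orthogonal space of dimension at least $3$ contains planes of both signs. Since $(j!)_3=3^{[j/3]}([j/3]!)_3$, we have
\begin{equation}\label{arith}
(j!)_3=t^r(r!)_3\ \Longrightarrow\ r\le[j/3],\qquad\qquad (j!)_3=((2j)!)_3\ \Longrightarrow\ j\le1 .
\end{equation}

\begin{Lemma}\label{blocks}
Let a Hall subgroup $H$ of $\Omega$ preserve a decomposition $\D$.
\begin{itemize}
\item[{\rm(a)}] Let $U\ne V$ be a block, with $2\le\dim U\le n-2$ if $V$ is orthogonal. Then $H_U$ is a Hall subgroup of $I(U)$, and $H\cap\Omega(U)=H_U\cap\Omega(U)$.
\item[{\rm(b)}] Let $U$ be the sum of all blocks of certain isometry types. Then $|I(U):M\cap I(U)|$ is prime to $3$. It is also odd, except possibly when $V$ is orthogonal and $\D$ consists of lines.
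\end{itemize}
\end{Lemma}

\begin{proof}
(a) Merge the blocks outside the $H$-orbit of $U$ into one. Now some block $U_1\ne U$ satisfies $I=I(U_1)\Omega$. Hence the subgroup $B$ of $\Omega$ fixing every block projects onto $I(U)$. Since $H$ normalizes $B$, the group $H\cap B$ is a Hall subgroup of $B$. So the $\pi$-group $H_U$ contains a Hall subgroup of $I(U)$, and $H\cap\Omega(U)$ is a Hall subgroup of $\Omega(U)\trianglelefteq B$. Both claims follow.

(b) The index divides $|I:M|$. If $I=M\Omega$, this divides $|\Omega:H|$. In the excepted case it divides $4|\Omega:H|$.
\end{proof}

\begin{Lemma}\label{count}
Fix a decomposition $\D$, not consisting of lines if $V$ is orthogonal, and put $A=\prod_{U\in\D}\Omega(U)$. There is a group $Y\le M\cap\Omega$ such that every Hall subgroup of $\Omega$ preserving a decomposition of this type has an $\Omega$-conjugate $H$ with $HA=Y$. Such an $H$ is determined up to conjugacy by the classes of the Hall subgroups $H\cap\Omega(U)$ of $\Omega(U)$, where $U$ runs over representatives of the $Y$-orbits on $\D$.
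\end{Lemma}

\begin{proof}
Since $I=M\Omega$, the group $\Omega$ is transitive on the decompositions of this type. The composition factors of $(M\cap\Omega)/A$ are cyclic or alternating, so this group has at most one class of Hall subgroups. This gives $Y$. We have $H\cap A=\prod(H\cap\Omega(U))$, and the $A$-class of this group is invariant under $Y=HA$. So the class of one factor determines the classes of all factors in its orbit. Now apply Lemma~\ref{basic}(b).
\end{proof}

\begin{Lemma}\label{sl2}
The group $\SL_2(q)\simeq\SL_2^\eta(q)$ has at most three classes of Hall subgroups. At most two of them are $\GL_2^\eta(q)$-induced, and at most one is if $\delta\ne\varepsilon$.
\end{Lemma}

\begin{proof}
We use Dickson's description of the subgroups of $\PSL_2(q)$ \cite[Chapter~XII]{Dickson}. A Hall subgroup is a noncyclic $p'$-group of order divisible by $12$, so it is dihedral, $\Alt_4$, $\Sym_4$ or $\Alt_5$. A dihedral one has an element of order $6$, which forces $\delta=\varepsilon$. It lies in a dihedral subgroup of order $q-\varepsilon$, and these are conjugate, so we get at most one class. The other three groups have different orders, so at most one of them occurs. Its copies are conjugate in $\PGL_2(q)$. Hence they form either one class, or two classes interchanged by $\PGL_2(q)$, and in the latter case neither class is induced.
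\end{proof}

\begin{Lemma}\label{four}
Suppose that $x\in I$ has order $4$, that $d(x)=2$, and that $x$ preserves a decomposition into planes. Then $x$ fixes every block, and so has order $4$ on some block.
\end{Lemma}

\begin{proof}
A cycle of $j$ blocks contributes at least $2(j-1)$ to $d(x)$, with equality only if $x^j$ is trivial on these blocks. So a cycle with $j>1$ would give $x^2=1$.
\end{proof}

\section{Hall subgroups in linear, unitary, and symplectic groups}\label{sec:lin}

In the next two lemmas $V$ is linear, unitary or symplectic, $n\ge3$, and $X$ is a $\pi$-subgroup of $I$ containing a Hall subgroup of $\Omega$.

Embed $\GL_2^\eta(q)$ in $\SL_n^\eta(q)$ by $g\mapsto\mathrm{diag}(g,\det g^{-1},1,\dots,1)$, and embed $\Sp_2(q)$ in $\Sp_n(q)$ naturally. By Sylow's theorem we may choose the basis so that $X$ contains a Sylow $2$-subgroup of the image. Thus $X$ contains a quaternion group $Q$ of order $8$ that acts on the first two coordinates only and has central involution $z=\mathrm{diag}(-1,-1,1,\dots,1)$. In the linear and unitary cases $X$ also contains an element $y$ with $y^4=z$ and $d(y)\le3$, because $\GL_2^\eta(q)$ has a cyclic subgroup of order $q^2-1$ containing $-1$.

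\begin{Lemma}\label{mod2}
We have $z\in O_2(X)$.
\end{Lemma}

\begin{proof}
Lift the representation of the $p'$-group $X$ on $V$ to characteristic zero, and reduce it modulo $2$. The resulting representation $x\mapsto\bar x$ satisfies $\mathrm{rank}(1-\bar x)\le d(x)$, with equality if $x$ has odd order. In particular, its kernel is a $2$-group.

In the linear and unitary cases $1-\bar y$ is nilpotent of rank at most $3$. So $1-\bar z=(1-\bar y)^4=0$, and $z$ lies in the kernel.

In the symplectic case write $z=a^2$ with $a\in Q$. As $1-\bar a$ is nilpotent of rank at most $2$, its square $1-\bar z$ has rank at most $1$. If $z\notin O_2(X)$, then by Baer's theorem \cite[Theorem~2.13]{Isaacs} $z$ inverts an element $x\ne1$ of odd order. This $x$ is a product of two conjugates of $z$, so $d(x)=\mathrm{rank}(1-\bar x)\le2$. Thus $[V,x]$ is a nondegenerate $z$-invariant plane. The only involution of $\Sp_2(q)$ is $-1$, so $z$ is scalar on this plane and commutes with $x$, a contradiction.
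\end{proof}

\begin{Lemma}\label{prim}
If $X$ is primitive, then $I=\GL_4^\varepsilon(q)$, the group $X$ is not a Hall subgroup of $I$, and $X$ has an absolutely irreducible normal subgroup $N\simeq4\circ2^{1+4}$. All such subgroups $N$ are conjugate in $I$, and $N_I(N)/Z(I)\simeq2^4.\Sym_6$.
\end{Lemma}

\begin{proof}
Let $N$ be the normal closure of $z$ in $X$. It is a $2$-group by Lemma~\ref{mod2}. Let $A$ be any abelian normal subgroup of $X$. An element $a\in Q$ of order $4$ permutes the weight spaces of $A$ over the algebraic closure, and it has no orbit of length $4$ because $d(a)=2$. So $z=a^2$ fixes them all and centralizes $A$. Hence $N$ centralizes $A$. It follows that $N$ has class at most $2$, since for class $c\ge3$ the subgroup $\gamma_{c-1}(N)$ would be abelian and not central.

As $N$ is generated by involutions, both $N'$ and $N/N'$ are elementary abelian. By primitivity, every elementary abelian normal $2$-subgroup of $X$ is scalar. Since $z$ is not scalar, $N'=\langle-1\rangle$, and some conjugate $w$ of $z$ anticommutes with $z$. Then $w$ interchanges the eigenspaces of $z$. So $n=4$, and in suitable $2\times2$ blocks
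\[
z=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
w=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
a=\begin{pmatrix}a_0&0\\0&1\end{pmatrix},\quad
z[a,w]=\begin{pmatrix}a_0&0\\0&a_0\end{pmatrix}
\]
for every $a\in Q$ of order $4$. Thus $N$ contains the absolutely irreducible extraspecial group $N_0=D_8\circ Q_8$. From $[N,N_0]=Z(N_0)$ we get $N=N_0C_N(N_0)$, so $N$ is $N_0$ or $4\circ N_0$.

Modulo scalars, $X$ embeds in the group of automorphisms of $N$ that fix $Z(N)$ pointwise. This group is $2^4.\Sym_5$ or $2^4.\Sym_6$, respectively \cite[\S4.6]{KL}. Since $9$ divides $|\Omega/Z(\Omega)|$, we have $N=4\circ N_0$. So $4$ divides $|Z(I)|$, that is, $I=\GL_4^\varepsilon(q)$. Now $|I/Z(I)|_2\ge2^9>|2^4.\Sym_6|_2$, so $X$ is not a Hall subgroup of $I$.

Finally, a faithful irreducible character of $N$ is determined by its restriction to $Z(N)$. So an isomorphism between two such subgroups that fixes the scalars is induced by a matrix. In the unitary case this matrix multiplies the form by a constant and can be rescaled to lie in $I$. This proves the last two claims.
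\end{proof}

\begin{Cor}\label{planes}
Let $V$ be linear, unitary or symplectic. A Hall subgroup $H$ of $\Omega$ preserves a decomposition into lines and planes, unless $\Omega=\SL_4^\varepsilon(q)$ and $H$ is primitive.
\end{Cor}

\begin{proof}
Take an $H$-invariant decomposition with as many blocks as possible. Each $H_U$ is primitive, since the $H$-translates of an $H_U$-invariant decomposition of $U$ give a refinement. Apply Lemmas~\ref{blocks}(a) and~\ref{prim}.
\end{proof}

\begin{Lemma}\label{linear}
We have $k(\SL_n^\eta(q))\le4$ for all $n\ge3$, and $k(\SL_3^\eta(q))\le3$.
\end{Lemma}

\begin{proof}
Suppose first that some Hall subgroup $H$ is primitive, and take $N$ from Lemma~\ref{prim}. The only nonabelian composition factor of $N_\Omega(N)$ is $\Alt_6$, so $k(N_\Omega(N))\le1$. As $\Alt_6$ has no subgroup of index $5$, we have $5\in\pi$ and $|\Omega|_5=|H|_5=5$. Hence $5\nmid q(q^2-1)$, and the stabilizer of a decomposition into lines and planes has order prime to $5$. Thus all Hall subgroups are primitive, and $k(\Omega)\le|I:\Omega Z(I)|=4$.

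Now suppose that every Hall subgroup preserves a decomposition into, say, $m$ planes and $l$ lines. By Lemmas~\ref{blocks}(a), \ref{count} and~\ref{sl2}, a given type contributes at most $c^s$ classes. Here $c=2$ if $\delta=\varepsilon$ and $c=1$ otherwise, and $s\le2$ is the number of orbits of a Hall subgroup of $\Sym_m$. For $n=3$ the total is at most $1+2$. In general we restrict the types by Lemma~\ref{blocks}(b), \eqref{order} and \eqref{arith}.

If $\eta=\delta$, the sum of the planes gives $(m!)_3=((2m)!)_3$. So $m\le1$, and $k(\Omega)\le1+2$.

If $\eta=-\delta$, the sum of the lines gives $[l/2]\le[l/3]$, so $l\in\{0,1,3\}$. If $l=3$, then $|\GL_3^\eta(q):\GL_1^\eta(q)\wr\Sym_3|=q^3(q+\eta)(q^2+\eta q+1)/6$ is odd, so $\varepsilon=\eta\ne\delta$. Recall that $l\equiv n\pmod2$. For $\delta=\varepsilon$ we get one type and at most four classes. For $\delta\ne\varepsilon$ we get at most two types, with at most one class each.
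\end{proof}

\begin{Lemma}\label{symplectic}
If $S=\mathrm{PSp}_{2m}(q)$, $m\ge1$, and $S\le G\le\mathrm{Aut}(S)$, then $k_\pi^G(S)\in\{0,1,2,3,4,9\}$.
\end{Lemma}

\begin{proof}
We may assume that $\Omega$ has a Hall subgroup $H$. By Corollary~\ref{planes}, $H$ preserves a decomposition into planes, so $H\le M=\SL_2(q)\wr\Sym_m$. This decomposition is unique: by Lemma~\ref{four}, its blocks are exactly the spaces $[V,x]$ with $x\in H$ of order $4$ and $d(x)=2$. Let $\mathcal C$ be the set of classes of Hall subgroups of $\SL_2(q)$, so that $|\mathcal C|\le3$. If the Hall subgroups of $\Sym_m$ are transitive, then $k(S)\le3$ by Lemma~\ref{count}.

Otherwise $H$ has a short and a long orbit on the blocks, of lengths $m_1$ and $m_2$. The classes of $H\cap\Sp(U)$ on these orbits give an element of $\mathcal C\times\mathcal C$. It depends only on the class of $H$, by uniqueness of the decomposition, and it determines that class, by Lemma~\ref{count}. Every pair arises, from a subgroup $(B_1^{m_1}\times B_2^{m_2})\rtimes T$ of $M$ with $B_1,B_2$ Hall in $\SL_2(q)$ and $T$ Hall in $\Sym_m$. So the classes of Hall subgroups of $S$ correspond bijectively to $\mathcal C\times\mathcal C$.

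The group $\mathrm{Out}(S)$ is abelian. It is generated by diagonal and field automorphisms, which can be chosen to fix all blocks and to act in the same way on each. Hence it acts diagonally on $\mathcal C\times\mathcal C$. If the Hall subgroup of $G/S$ has $f$ fixed points on $\mathcal C$, then $k_\pi^G(S)=f^2\in\{0,1,4,9\}$ by Lemma~\ref{basic}(c).
\end{proof}

\section{Hall subgroups in orthogonal groups}

In this section $V$ is orthogonal, $n\ge7$, and $H$ is a Hall subgroup of $\Omega$. The \emph{norm} of a vector $v$ is $(v,v)$. Given an orthogonal basis $e_1,\dots,e_n$, we write $s_i$ for the reflection in $e_i$. Products of an even number of the $s_i$ are called \emph{even sign changes}.

Let $K$ be the unramified extension of $\mathbb Q_p$ with residue field $\mathbb F_q$, and let $\mathcal O$ be its ring of integers. Lift $V$, with its form, to a free $\mathcal O$-module $\widetilde V$. The map $\Oo(\widetilde V)\to\Oo(V)$ is onto, since reflections lift, and its kernel is a torsion-free pro-$p$ group. So finite subgroups of $\Oo(\widetilde V)$ embed in $\Oo(V)$. By the Schur--Zassenhaus theorem, $\langle H,-1\rangle$ is the image of a finite group $X\le\Oo(\widetilde V)$.

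\begin{Lemma}\label{finite}
There is an orthogonal basis of $\widetilde V$ for which $\langle X,s_1,\dots,s_n\rangle$ is finite.
\end{Lemma}

\begin{proof}
Suppose that the first $j$ vectors of an orthogonal basis of $V$ have equal norms. Their even sign changes form a $2$-subgroup of $\Omega$, and after moving the basis by an element of $\Omega$ we may assume that it lies in $H$. For odd $n$ we can take $j=n$, and then $\langle H,-1\rangle$ contains all sign changes. For even $n$ we can take $j=n-1$ and prescribe the common norm, and then $\langle H,-1\rangle$ contains all even sign changes. In both cases the eigenlines of the lifted group of sign changes give an orthogonal basis of $\widetilde V$. This proves the lemma for odd $n$. For even $n$ it shows that
\begin{itemize}
\item[$(\ast)$] for every unit $c\in\mathcal O$ there is an orthogonal basis of $\widetilde V$ with $(e_1,e_1)=c$ such that $X$ contains the group $E$ of even sign changes.
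\end{itemize}

It is enough to find such a basis and a finite $X$-invariant set $\Sigma$ spanning $K\widetilde V$ in which every vector has a zero coordinate. Indeed, if the $j$th coordinate of $v\in\Sigma$ is zero, then $s_iv=s_is_jv\in\Sigma$. So $\langle X,s_1,\dots,s_n\rangle$ permutes $\Sigma$ faithfully.

The group $E$ acts on the $e_i$ by distinct characters, so every $X$-submodule of $K\widetilde V$ is spanned by a subset of the basis. If $X$ is reducible, we can therefore take for $\Sigma$ the union of the orbits of the~$e_i$.

Let $X$ be irreducible, and let $L$ be the additive group generated by the orbit of a nonzero vector. It is free abelian of finite rank. The space of $X$-invariant quadratic forms on $L\otimes_{\mathbb Z}\mathbb R$ has a basis $f_1,\dots,f_h$ of forms that are rational on $L$, and the positive definite forms are a nonempty open subset of it. Choose a positive definite $\varphi=\sum c_if_i$ with $c_1,\dots,c_h$ linearly independent over $\mathbb Q$. For $u,v\in\mathbb QL$ and $\lambda\in\mathbb Q$ we then have
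\begin{equation}\label{generic}
\varphi(u)=\lambda\varphi(v)\ \Longrightarrow\ (u,u)=\lambda(v,v),
\end{equation}
because the relation passes to each $f_i$, and hence to the composite of the norm with any $\mathbb Q$-linear map $K\to\mathbb Q$.

Let $\Sigma$ be the set of nonzero vectors of $L$ at which $\varphi$ is least. It is finite and $X$-invariant, so it spans $K\widetilde V$. By \eqref{generic}, all its vectors have the same norm $\nu$. The units of $\mathcal O$ fall into two square classes, so we can choose the basis in $(\ast)$ with $\nu/8\notin c(K^\times)^2$.

Suppose that $v\in\Sigma$ has no zero coordinate, and write $v=\sum v_i$ with $0\ne v_i\in Ke_i$. The $v_i$ are the components of $v$ for distinct rational characters of $E$, so they lie in $\mathbb QL$ and are orthogonal with respect to $\varphi$. For $i\ne j$ the vector $v-s_is_jv=2(v_i+v_j)$ is a nonzero element of $L$. Therefore
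\[
\varphi(v_i)+\varphi(v_j)\ge\tfrac14\varphi(v)\quad(i\ne j),\qquad\text{while}\qquad\sum_{i=1}^n\varphi(v_i)=\varphi(v).
\]
Since $n\ge8$, this forces $n=8$ and $\varphi(v_i)=\varphi(v)/8$ for all $i$. By \eqref{generic}, $\nu/8=(v_1,v_1)\in c(K^\times)^2$, contrary to the choice of $c$.
\end{proof}

\begin{Cor}\label{coxeter}
The group $H$ preserves a decomposition of $V$ in which every block $U$ satisfies one of the following:
\begin{itemize}
\item[{\rm(a)}] $\dim U\le2$;
\item[{\rm(b)}] $U$ has dimension $4$ and sign $+$, and $H_U$ embeds in $W(F_4).2$;
\item[{\rm(c)}] $\dim U\ge n-1$ and $H_U\le W\le\Oo(U)$, where $W$ is $W(E_7)$ or $W(E_8)$ in its reflection representation modulo $p$.
\end{itemize}
\end{Cor}

\begin{proof}
Embed $K$ in $\mathbb C$. The finite group of Lemma~\ref{finite} is then conjugate to a subgroup of $\Oo_n(\mathbb R)$, so its reflections generate a finite Coxeter group normalized by $X$. Each $s_i$ belongs to one irreducible component. Hence the span of the roots of a component is spanned by some of the $e_i$, and the component contains $-1$ on this span. By the list of finite Coxeter groups \cite{Hum}, a component of rank at least $3$ has type $B_j$, $D_j$ with $j$ even, $F_4$, $H_3$, $H_4$, $E_7$ or $E_8$. Modulo $p$ these spans form an $H$-invariant decomposition of $V$.

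In the real orthogonal group of its span, the normalizer of a component $W$ is $W$ extended by the symmetries of its Coxeter diagram. For $B_j$ with $j\ge3$, and for $D_j$ with $j\ge6$, this is $W(B_j)$. Here we replace the block by the $j$ coordinate axes of $W(B_j)$. They are defined over $\mathcal O$, being the eigenlines of an elementary abelian $2$-subgroup of $W$. For $D_4$ and $F_4$ the normalizer lies in $W(F_4).2$, and there are four orthogonal roots of equal norm, so (b) holds.

In the remaining types $H_U\le W$, and all reflections of $W$ are conjugate. A Hall subgroup of $\Oo(U)$ contains a Sylow $2$-subgroup, so it contains reflections in vectors of both square and nonsquare norm, and these are not conjugate. Thus $H_U$ is not a Hall subgroup of $\Oo(U)$. Lemma~\ref{blocks}(a) gives $\dim U\ge n-1\ge6$, so (c) holds.
\end{proof}

\begin{Lemma}\label{orthogonal}
We have $k(\Omega)\le4$. If $n=8$ and $k(\Omega)>1$, then $7\in\pi$ and $7\nmid q^2-1$.
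\end{Lemma}

\begin{proof}
\emph{Step 1. We count the classes of those $H$ for which all blocks satisfy {\rm(a)} or {\rm(b)} of Corollary~\ref{coxeter}.}

Let $U$ be a block of dimension $4$. By Lemma~\ref{blocks}(a), $|H_U|=2(q^2-1)_\pi^2$. This divides $|W(F_4).2|=4\cdot24^2$, so it equals $2\cdot24^2$. Thus $H_U$ has index $2$ in $W(F_4).2$ and contains $O^2(W(F_4))=\SL_2(3)\circ\SL_2(3)$. By orders, this subgroup is $H\cap\Omega(U)$. It is a $\{2,3\}$-group with a normal Sylow $2$-subgroup, so its class in $\Omega(U)$ is uniquely determined \cite[Theorem~A1]{Hall}. For lines and planes $\Omega(U)$ is cyclic. By Lemma~\ref{count}, each type of decomposition containing a plane contributes at most one class.

It remains to count the types. Apply Lemma~\ref{blocks}(b), \eqref{order} and \eqref{arith} to the sum of all $j$ blocks of one isometry type. For lines we get $(j-2)/2\le j/3$, so $j\le6$. For planes of sign $-\delta$ we get $j-1\le j/3$, so $j\le1$. For blocks of dimension $4$ we get $(j!)_3=((2j)!)_3$, so $j\le1$. Let $m$ be the number of blocks that are planes of sign $\delta$, and let $U$ be the sum of all other blocks. The bounds just found show that $M\cap\Oo(U)$, and hence $\Oo(U)$, has abelian Sylow $3$-subgroups. But an orthogonal group of dimension at least $7$ has $r\ge3$, so it contains the nonabelian group $3\wr3$. Applying this to $U$ and to $V$, we get
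\[
\dim U\le6,\qquad m\ge3 .
\]

By Lemma~\ref{blocks}(b), $\Oo_2^\delta(q)\wr\Sym_m$ has odd index in $\Oo(U^\perp)$. So it contains a conjugate of a rotation of order $4$ of a plane of sign $\varepsilon$. By Lemma~\ref{four}, the dihedral group $\Oo_2^\delta(q)$ of order $2(q-\delta)$ has an element of order $4$. Thus $\delta=\varepsilon$, and two orthogonal isometric lines span a plane of sign $\delta$. The bound for $j$ isometric lines improves to $[j/2]\le[j/3]$, so $j\in\{0,1,3\}$.

There cannot be two triples of lines, since $|(2\wr\Sym_3)^2|_2=2^8$ and $2^9$ divides $|\Oo_6^\pm(q)|$. If there is one triple, then $U$ has no room for a block of dimension $4$. So $|\Oo(U)|_3=3$, and $\dim U\le4$ by \eqref{order}. If there is no triple, then the sum $U_0$ of the lines and the planes of sign $-\delta$ has $r(U_0)=0$. So $U_0$ is zero, a line, or a plane of sign $-\delta$, and we merge its blocks into one. Besides the planes of sign $\delta$, the decomposition now consists of
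\begin{itemize}
\item[(1)] $U_0$; or
\item[(2)] $U_0$ and one block of dimension $4$; or
\item[(3)] three isometric lines and, if $n$ is even, one line of the other isometry type.
\end{itemize}
In (1) and (2), the dimension and discriminant of $V$ determine $U_0$ up to isometry. In (3) there are at most two types. So there are at most four classes in all. If $n=8$, then $m\ge3$ leaves only (1), and there is at most one class. Note also that if $n\le9$, then $m\le4$, so every prime divisor of $|H|$ divides $q^2-1$.

\emph{Step 2. Suppose that some $H$ has a block $U$ satisfying {\rm(c)}.} Then $n\le9$. The perfect group $W'$ lies in $\Omega$ and is normalized by $H$, so $W'\le H$ by Lemmas~\ref{basic}(a) and~\ref{weyl}. Hence $W\times\Oo(U^\perp)$ is a $\pi$-group containing $H$, and
\[
H=(W\times\Oo(U^\perp))\cap\Omega .
\]
In particular $7\in\pi$ and $|\Omega|_7=7$, so $7\nmid q^2-1$. By the last remark of Step~1, every Hall subgroup now has this form, and its order determines whether $W$ has type $E_7$ or $E_8$.

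The group $W$ is generated by the reflections in a basis of $U$ whose Gram matrix is $c$ times the Cartan matrix, and $c\in\mathbb F_q^\times$ matters only modulo squares. By Witt's theorem, these groups $W$ form at most two $\Oo(V)$-classes. Each splits into at most two $\Omega$-classes, because $|\Oo(V):\Omega|=4$ and $W\not\le\Omega$. So $k(\Omega)\le4$.
\end{proof}

\section{Hall subgroups in exceptional groups of Lie type}\label{sec:exc}

Write the exceptional simple group $S$ over $\mathbb F_q$ as $O^{p'}(\ov G_\sigma)$, where $\ov G$ is an adjoint simple algebraic group and $\sigma$ is a Frobenius map. Since $p\ge5$, there are no Suzuki or Ree groups to consider. We use the following part of the theorem of Liebeck--Saxl and Kantor \cite{LS,Kantor}.

\emph{Let $S\le X\le\ov G_\sigma$, and let $M$ be a maximal subgroup of odd index in $X$ not containing $S$. Then either $M=X\cap\ov G_\tau$, where $\sigma=\tau^c$ for an odd prime $c$, or $M$ appears in Table~\ref{tab}.}

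\begin{table}[ht]
\centering
\caption{Maximal subgroups of odd index in exceptional groups, $p\ge5$}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}\hline
$S$&Index divisible by $3$ [its $3$-part]&Other subgroups\\ \hline
$G_2(q)$&$A_1^2$ $[3]$,\quad $2^3.\SL_3(2)$ $[t^2]$&$A_2^\varepsilon$,\quad $G_2(2)$\\
${}^3D_4(q)$&$G_2(q)$ $[3]$,\quad $A_1(q)A_1(q^3)$ $[3]$&$A_2^\varepsilon T_2$\\
$F_4(q)$&$B_4$ $[3]$&$D_4$\\
$E_6^\eta(q)$&$D_5^\eta T_1$ and, if $\eta=+$, a $D_5$-parabolic $[3\text{ or }27]$&$D_4T_2$,\quad $T_6^\eta$\\
$E_7(q)$&$A_1D_6$ $[9]$,\quad $A_1^3D_4$ $[9]$,\quad $A_1^7$ $[27]$&$T_7^\varepsilon$\\
$E_8(q)$&$D_8$ $[27]$,\quad $D_4^2$ $[9]$,\quad $A_1^8$ $[81]$&$T_8^\varepsilon$\\ \hline
\end{tabular}
\end{table}

Apart from $2^3.\SL_3(2)$, $G_2(2)$, $G_2(q)$ and the parabolic, an entry denotes the normalizer of a $\sigma$-stable connected reductive subgroup of maximal rank of the indicated type. Here $T_j$ is a torus of dimension $j$, the map $\sigma$ acts on $T_j^\pm$ as $x\mapsto x^{\pm q}$, and $D_4$ is untwisted. The $3$-parts are read off from the structures in \cite[Tables~5.1 and~5.2]{LSS} and the order formulas. Each entry of the last column gives a single class of subgroups of $S$. This follows from Lang's theorem for the subgroups of maximal rank (see \cite{LSS}), and from \cite[Theorem~A]{Kleidman} for $G_2(2)\le G_2(p)$.

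\begin{Lemma}\label{exceptional}
We have $k(S)\le4$.
\end{Lemma}

\begin{proof}
Let $H$ be a Hall subgroup of $S$. Choose a Frobenius map $\tau$ with $H\le\ov G_\tau$ and $\sigma=\tau^c$, where $c\ge1$ is odd and as large as possible. Put $S_0=O^{p'}(\ov G_\tau)$. Since $p\notin\pi$, the group $H$ lies in a maximal subgroup of $HS_0$. This subgroup does not contain $S_0$, has index prime to $6$, and is not a subfield subgroup. So it appears in the last column of the table for $S_0$. As $c$ is odd, a $\tau$-stable subgroup of one of those types is $\sigma$-stable of the same type. Hence $H$ lies in one of the subgroups $M$ of $S$ described in the last column, and $k(S)$ is at most the sum of the numbers $k(M)$ over those $M$ that contain a Hall subgroup of $S$.

We have $k(G_2(2))\le1$, since this group has order $2^6\cdot3^3\cdot7$ and no subgroup of index $7$. Every other $M$ has exactly one nonabelian composition factor. By Lemma~\ref{basic}(b), together with Lemmas~\ref{linear}, \ref{orthogonal} and~\ref{weyl},
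\[
k(M)\le\begin{cases}
k(\PSL_3^\varepsilon(q))\le3&\text{for }A_2^\varepsilon\text{ and }A_2^\varepsilon T_2,\\
k(\mathrm P\Omega_8^+(q))\le4&\text{for }D_4\text{ and }D_4T_2,\\
1&\text{for the tori.}
\end{cases}
\]
The sum is at most $4$, except possibly when $S=E_6^\eta(q)$ and $k(\mathrm P\Omega_8^+(q))=4$. In that case $7\in\pi$ and $7\nmid q^2-1$ by Lemma~\ref{orthogonal}. Then the normalizer of $T_6^\eta$ has order prime to $7$, whereas $7$ divides $|S|$. So it contains no Hall subgroup of $S$, and again $k(S)\le4$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Since $k_\pi^G(S)\le k(S)$, statements (a) and (b) follow from Lemma~\ref{known}(a),~(b).

Let $2,3\in\pi$. By Lemmas~\ref{sym} and~\ref{known}(c) and the classification of finite simple groups, we may assume that $S$ is of Lie type in characteristic $p\notin\pi$. For the symplectic groups, including $\PSL_2(q)$, statement (c) is Lemma~\ref{symplectic}. Any other $S$ is linear or unitary of dimension at least $3$, orthogonal of dimension at least $7$, or exceptional. Then $k(S)\le4$ by Lemma~\ref{linear}, \ref{orthogonal} or~\ref{exceptional}. This proves (c).

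Finally, suppose that $G$ has a Hall subgroup, so that $k_\pi^G(S)\ge1$. This number is $1$ if $2\notin\pi$, it is $1$ or $2$ if $3\notin\pi$, and it never has a prime divisor other than $2$ and $3$. So it is a $\pi$-number.\qed

\end{document}
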